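\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\FM}{\mathrm{Gr}^{\mathrm{FM}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Logarithmic derivatives and the counterexamples to the reducedness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply-connected simple algebraic group, Besson, Hong and Yu computed the tangent space of each Finkelberg-Mirkovi\'c Schubert scheme at the base point, and deduced that some of these schemes are non-reduced in types $E_6$, $E_7$ and $E_8$. We give a short uniform proof of these results, in which the representation theory of affine Lie algebras is replaced by the Leibniz rule for $g^{-1}\,dg/dt$.
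\end{abstract}

\maketitle

\section{Introduction}

Fix a simply-connected simple algebraic group $G$ over $\C$, with Lie algebra $\g$ and highest root $\theta$. A dominant coweight $\lambda$ gives two closed subschemes of the affine Grassmannian $\Gr_G$ with the same points. One is the spherical Schubert variety $\Gr_{\leq\lambda}$, which is reduced by definition. The other is the Finkelberg-Mirkovi\'c (FM) Schubert scheme $\FM_{\leq\lambda}$ of \cite{FM}, which is defined by bounding the poles of a loop in every irreducible representation of $G$. The reducedness conjecture \cite[Conjecture 1.1]{KMW}, see also \cite{KWWY}, predicted that the two coincide. For $\mathrm{SL}_n$ this is a theorem of Kamnitzer-Muthiah-Weekes-Yacobi \cite{KMWY}.

Building on the tangent space estimates of Kisin-Pappas-Zhou \cite{KPZ}, Besson-Hong-Yu \cite{BHY} disproved the conjecture. They determined $T_e\FM_{\leq\lambda}$ at the base point $e$ for every $\lambda$. In each of the types $E_6$, $E_7$, $E_8$ they then found a coweight with
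\[
T_e\Gr_{\leq\lambda}=\g t^{-1},\qquad T_e\FM_{\leq\lambda}=\g t^{-1}\oplus\g t^{-2}.
\]
The difficulty lies in the first equality. Their proof uses Polo's criterion \cite{Po}, which translates the question into one about affine Demazure modules. In types $E_6$ and $E_7$ it also needs the decompositions of these modules computed in \cite{BH} and \cite{Kl}. In type $E_8$ they give a second argument, based on the description of $\Gr_{\leq\theta^\vee}$ by the minimal nilpotent orbit \cite{MOV}. Their sequel \cite{BHY2} obtains a numerical criterion for non-reducedness which covers many more cases. It combines Polo's criterion with the Frenkel-Kac construction, Segal-Sugawara operators and diagram folding.

We show that none of these tools is needed. By the Leibniz rule, the logarithmic derivative $g^{-1}\,dg/dt$ of a loop in $G(\C[[t]])\,t^\lambda\,G(\C[[t]])$ has a pole of order at most $\la\lambda,\theta\ra$. The logarithmic derivative of the tangent vector $1+\epsilon xt^{-k}$ has a pole of order $k+1$. Hence, for $\lambda\neq0$,
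\[
T_e\Gr_{\leq\lambda}\subseteq\bigoplus_{1\leq k<\la\lambda,\theta\ra}\g t^{-k},
\qquad\text{whereas}\qquad
T_e\FM_{\leq\lambda}=\bigoplus_{1\leq k\leq m_\lambda}\g t^{-k},
\]
where $m_\lambda$ is the smallest coefficient of $\lambda$ in the basis of simple coroots. These are Corollary \ref{cor_upper} and Theorem \ref{thm_FM}. The three counterexamples all have $m_\lambda=\la\lambda,\theta\ra=2$, and so they follow at once (Theorem \ref{thm_E}). In Section \ref{sec_other}, the same computation proves the criterion of \cite{BHY2} for our $G$.

The theorems of Section \ref{sec_FM} are due to Besson-Hong-Yu, and our proof of Theorem \ref{thm_FM} is a shortened form of theirs. Our contribution is the argument of Section \ref{sec_log}, which replaces their treatment of $\Gr_{\leq\lambda}$. The closest earlier result is \cite[Theorem 2.4]{BHY2}, of which Lemma \ref{lem_pole} is a geometric counterpart; see Remark \ref{rem_Sug}. Logarithmic derivatives of loops are themselves a standard tool. For instance, they define the monodromy conditions imposed on affine Schubert varieties in \cite{BL,LLHLM}.

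\section{Notation and preliminaries}

\subsection{}
Choose a maximal torus and a Borel subgroup $T\subset B\subset G$, and view $G$ as a closed subgroup of some $\mathrm{SL}_N$. We write $\alpha_i^\vee$, $\omega_i$, $\omega_i^\vee$ for the simple coroots, fundamental weights and fundamental coweights, numbered as in \cite{Hu}. For a dominant weight $\eta$, let $V_\eta$ be the irreducible representation of highest weight $\eta$, and let $\rho_\eta$ denote the action of both $G$ and $\g$ on it.

Throughout, $\lambda\in X_*(T)$ is a nonzero dominant coweight. In particular $\la\lambda,\theta\ra\geq1$. As $G$ is simply-connected, $\lambda=\sum_i\la\lambda,\omega_i\ra\alpha_i^\vee$ has nonnegative integer coefficients. Put
\[
m_\lambda:=\min_i\,\la\lambda,\omega_i\ra=\min\{\la\lambda,\eta\ra\mid\eta\neq0\text{ a dominant weight}\}.
\]

Let $R$ be a $\C$-algebra. A matrix $A$ over $R((t))$ has \emph{pole order at most $n$} if $t^nA$ has entries in $R[[t]]$. We write $\C[\epsilon]$ for the dual numbers, so $\epsilon^2=0$.

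\subsection{}
The affine Grassmannian $\Gr_G$ is the \'etale quotient of $R\mapsto G(R((t)))$ by $R\mapsto G(R[[t]])$, and $e$ is its base point. A coweight $\mu$ defines a loop $t^\mu$ and a point $e_\mu=t^\mu\cdot e$. Let $\Gr_\lambda$ be the $G(\C[[t]])$-orbit of $e_\lambda$, and let $\Gr_{\leq\lambda}$ be its closure with the reduced structure. This is an irreducible variety of positive dimension, and it contains $e_\mu$ for every dominant $\mu\preceq\lambda$ \cite[\S2.1]{Zh}. In particular it contains $e$.

Let $L^{--}G(R)$ be the kernel of the map $G(R[t^{-1}])\to G(R)$ given by $t^{-1}\mapsto0$. The map $L^{--}G\to\Gr_G$, $g\mapsto g\cdot e$, is an open immersion \cite[Corollary 3]{Fa}. It gives an identification
\[
T_e\Gr_G=t^{-1}\g[t^{-1}]=\bigoplus_{k\geq1}\g t^{-k},
\]
in which $X$ corresponds to the $\C[\epsilon]$-point $(1+\epsilon X)\cdot e$. This identification is equivariant for $G\times\mathbb{G}_m$, where $\mathbb{G}_m$ acts by loop rotation. All tangent spaces at $e$ are regarded as subspaces of this one.

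\section{Tangent spaces of affine Schubert varieties: the logarithmic derivative}
\label{sec_log}

\subsection{}
For $g\in G(R((t)))$, let $g'$ be the entrywise derivative with respect to $t$, and put $\partial g:=g^{-1}g'$. The Leibniz rule gives
\begin{equation}\label{eq_Leibniz}
\partial(gh)=h^{-1}(\partial g)h+\partial h.
\end{equation}
We have $\partial(t^\mu)=\mu t^{-1}$, where the coweight $\mu$ is viewed in $\mathrm{Lie}(T)$. If $a\in G(\C[[t]])$, then $\partial a\in\g[[t]]$, because $1+\epsilon\,\partial a=a(t)^{-1}a(t+\epsilon)$ is a point of $G$ over $\C[[t]][\epsilon]$.

\begin{lemma}\label{lem_pole}
If $g=at^\lambda b$ with $a,b\in G(\C[[t]])$, then $\partial g$ has pole order at most $\la\lambda,\theta\ra$.
\end{lemma}

\begin{proof}
By \eqref{eq_Leibniz},
\[
\partial g=b^{-1}\big(t^{-\lambda}(\partial a)\,t^{\lambda}+\lambda t^{-1}\big)\,b+\partial b.
\]
The map $x\mapsto t^{-\lambda}xt^\lambda$ fixes $\mathrm{Lie}(T)$ and multiplies the root space $\g_\alpha$ by $t^{-\la\lambda,\alpha\ra}$. Since $\la\lambda,\alpha\ra\leq\la\lambda,\theta\ra$ and $1\leq\la\lambda,\theta\ra$, both terms in the bracket have pole order at most $\la\lambda,\theta\ra$. Finally, $b$, $b^{-1}$ and $\partial b$ have no pole.
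\end{proof}

\subsection{}
Because $\Gr_{\leq\lambda}$ is reduced, this bound passes to its tangent vectors. Only the case $\mu=0$ of the next statement is used before Section \ref{sec_other}.

\begin{proposition}\label{prop_pole}
Let $\mu$ be a coweight and let $g\in t^\mu L^{--}G(R)$. If $g\cdot e\in\Gr_{\leq\lambda}(R)$, then $\partial g$ has pole order at most $\la\lambda,\theta\ra$.
\end{proposition}

\begin{proof}
The loops $g$ in the statement are the $R$-points of the open subscheme $U=\Gr_{\leq\lambda}\cap(t^\mu L^{--}G\cdot e)$ of $\Gr_{\leq\lambda}$. Each entry of the coefficient of $t^{-j}$ in $\partial g$ is a polynomial in the coefficients of $g$, since $\det g=1$. It is therefore a regular function on $U$. For $j>\la\lambda,\theta\ra$, this function vanishes on the dense subset $U\cap\Gr_\lambda$ by Lemma \ref{lem_pole}. As $U$ is reduced, the function is zero.
\end{proof}

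\begin{corollary}\label{cor_upper}
We have
\[
T_e\Gr_{\leq\lambda}\subseteq\bigoplus_{1\leq k<\la\lambda,\theta\ra}\g t^{-k}.
\]
If $\la\lambda,\theta\ra=2$, then $T_e\Gr_{\leq\lambda}=\g t^{-1}$.
\end{corollary}

\begin{proof}
Let $X\in T_e\Gr_{\leq\lambda}$ be nonzero, with a pole of exact order $k$. Then $\partial(1+\epsilon X)=\epsilon X'$ has a pole of exact order $k+1$, so $k+1\leq\la\lambda,\theta\ra$ by Proposition \ref{prop_pole}.

If $\la\lambda,\theta\ra=2$, then $T_e\Gr_{\leq\lambda}$ is a $G$-stable subspace of the irreducible representation $\g t^{-1}$. It is nonzero, because $\Gr_{\leq\lambda}$ is irreducible of positive dimension.
\end{proof}

\begin{remark}\label{rem_Sug}
We have $g(t+\epsilon t^{k+1})=g(t)(1+\epsilon t^{k+1}\partial g)$. So Lemma \ref{lem_pole} says that the vector field induced by $t^{k+1}\frac{d}{dt}$ vanishes on $\Gr_\lambda$ for $k\geq\la\lambda,\theta\ra-1$. For simply-laced $G$, it is shown in \cite[Theorem 2.4]{BHY2} that the corresponding Segal-Sugawara operator $L_k$ annihilates the level one Demazure module in the same range. For such $G$, the inclusion in Corollary \ref{cor_upper} also follows from \cite[Proposition 2.5]{BHY2} and Polo's criterion.
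\end{remark}

\section{Tangent spaces of FM Schubert schemes}
\label{sec_FM}

\subsection{}
An $R$-point of $\Gr_G$ is, \'etale locally, of the form $g\cdot e$ with $g\in G(R((t)))$. It determines the lattices $L_{\eta,R}=\rho_\eta(g)(V_\eta\otimes R[[t]])$. We follow the conventions of \cite[Definition 4.1]{BHY}.

\begin{definition}
The FM Schubert scheme $\FM_{\leq\lambda}\subset\Gr_G$ is defined by the conditions $V_\eta\otimes R[[t]]\subseteq t^{-\la\lambda,\eta\ra}L_{\eta,R}$, for all dominant weights $\eta$. For a point $g\cdot e$, the condition attached to $\eta$ reads:
\begin{equation}\label{eq_FM}
\rho_\eta(g)^{-1}\text{ has pole order at most }\la\lambda,\eta\ra.
\end{equation}
\end{definition}

By the Cartan decomposition, the closed subscheme $\FM_{\leq\lambda}$ has the same points as $\Gr_{\leq\lambda}$; see \cite[\S2.3]{KMW}. Thus it is reduced if and only if it equals $\Gr_{\leq\lambda}$.

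\subsection{}
We first compute the tangent space at the base point, recovering \cite[Theorem 4.5]{BHY}.

\begin{theorem}\label{thm_FM}
As representations of $G\times\mathbb{G}_m$,
\[
T_e\FM_{\leq\lambda}=\bigoplus_{1\leq k\leq m_\lambda}\g t^{-k}.
\]
\end{theorem}

\begin{proof}
For $g=1+\epsilon X$ we have $\rho_\eta(g)^{-1}=1-\epsilon\rho_\eta(X)$. Since $\la\lambda,\eta\ra\geq0$, condition \eqref{eq_FM} says that $\rho_\eta(X)$ has pole order at most $\la\lambda,\eta\ra$. This is automatic for $\eta=0$. For $\eta\neq0$, the map $\rho_\eta$ is injective on the simple Lie algebra $\g$, so the condition says that $X$ itself has pole order at most $\la\lambda,\eta\ra$. Now take the minimum over $\eta\neq0$.
\end{proof}

\begin{corollary}
In every type, $T_e\Gr_{\leq\theta^\vee}=\g t^{-1}$. The space $T_e\FM_{\leq\theta^\vee}$ equals $\g t^{-1}\oplus\g t^{-2}$ in type $E_8$, and $\g t^{-1}$ in all other types.
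\end{corollary}

\begin{proof}
We have $\la\theta^\vee,\theta\ra=2$. The coroot $\theta^\vee$ is the highest short root of the dual root system, and its smallest coefficient is $2$ in type $E_8$ and $1$ otherwise \cite[Table 2, p.~66]{Hu}. Apply Corollary \ref{cor_upper} and Theorem \ref{thm_FM}.
\end{proof}

\subsection{Counterexamples in types $E_6$, $E_7$ and $E_8$}
The examples of \cite[Theorem 4.7 and \S4.3]{BHY} can now be treated together.

\begin{theorem}\label{thm_E}
Let $\lambda$ be $\omega_1^\vee+\omega_6^\vee$ in type $E_6$, $\omega_6^\vee$ in type $E_7$, or $\theta^\vee$ in type $E_8$. Then
\[
T_e\Gr_{\leq\lambda}=\g t^{-1},\qquad T_e\FM_{\leq\lambda}=\g t^{-1}\oplus\g t^{-2}.
\]
In particular, $\FM_{\leq\lambda}$ is not reduced.
\end{theorem}

\begin{proof}
In each case $\theta$ is a fundamental weight $\omega_s$, so $\la\lambda,\theta\ra$ is the coefficient of $\alpha_s^\vee$ in $\lambda$. The coefficients are as follows \cite[Table 1, p.~69]{Hu}, with the $s$-th one underlined.
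\[
\begin{array}{c|c|c|l}
G&\lambda&\theta&\text{coefficients of }\alpha_1^\vee,\alpha_2^\vee,\dots\\ \hline
E_6&\omega_1^\vee+\omega_6^\vee&\omega_2&2,\underline{2},3,4,3,2\\
E_7&\omega_6^\vee&\omega_1&\underline{2},3,4,6,5,4,2\\
E_8&\theta^\vee&\omega_8&2,3,4,6,5,4,3,\underline{2}
\end{array}
\]
Thus $\la\lambda,\theta\ra=m_\lambda=2$, and we conclude by Corollary \ref{cor_upper} and Theorem \ref{thm_FM}.
\end{proof}

\begin{remark}
The proof exhibits the nilpotent functions. For $g=1+g_1t^{-1}+g_2t^{-2}+\cdots$ in $L^{--}G$, we have
\[
\partial g=-g_1t^{-2}+(g_1^2-2g_2)\,t^{-3}+\cdots.
\]
In the three examples, the entries of $g_1^2-2g_2$ vanish on $\Gr_{\leq\lambda}\cap(L^{--}G\cdot e)$, so they are nilpotent on $\FM_{\leq\lambda}\cap(L^{--}G\cdot e)$. They are not all zero there, as the point $g=1+\epsilon xt^{-2}$ with $0\neq x\in\g$ shows.
\end{remark}

\subsection{Counterexamples at other fixed points}
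\label{sec_other}
The following is the criterion \cite[Theorem 1]{BHY2}, for coweights in the coroot lattice. It is not needed for the results above.

\begin{theorem}\label{thm_other}
Let $\mu$ be a dominant coweight, write $\lambda-\mu=\sum_ia_i\alpha_i^\vee$, and put $q=\la\lambda-\mu,\theta\ra$. If $1\leq q\leq\min_ia_i$, then $T_{e_\mu}\Gr_{\leq\lambda}\subsetneq T_{e_\mu}\FM_{\leq\lambda}$. In particular, $\FM_{\leq\lambda}$ is not reduced.
\end{theorem}

\begin{proof}
The hypothesis gives $\mu\preceq\lambda$, so $e_\mu\in\Gr_{\leq\lambda}$. Choose $0\neq x\in\g_\theta$, and consider the tangent vector $g\cdot e$ at $e_\mu$, where
\[
g=(1+\epsilon xt^{-q})\,t^\mu=t^\mu\,(1+\epsilon xt^{-\la\lambda,\theta\ra}).
\]
By \eqref{eq_Leibniz}, $\partial g=\mu t^{-1}-q\,\epsilon xt^{-\la\lambda,\theta\ra-1}$. So $g\cdot e$ is not tangent to $\Gr_{\leq\lambda}$, by Proposition \ref{prop_pole}.

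On the other hand, let $\eta\neq0$ be dominant. Every weight $\nu$ of $V_\eta$ satisfies $\la\mu,\nu\ra\leq\la\mu,\eta\ra$. Hence $\rho_\eta(g)^{-1}=\rho_\eta(t^{-\mu})(1-\epsilon t^{-q}\rho_\eta(x))$ has pole order at most $\la\mu,\eta\ra+q$. Since $q\leq\min_ia_i\leq\la\lambda-\mu,\eta\ra$, condition \eqref{eq_FM} holds. So $g\cdot e$ is tangent to $\FM_{\leq\lambda}$.
\end{proof}

\begin{remark}
Outside types $A$ and $C$ (where $D_3=A_3$ and $B_2=C_2$), the highest root is a fundamental weight. If we take $\mu$ sufficiently dominant and $\lambda=\mu+\sum_i\alpha_i^\vee$, then $q=1$ and Theorem \ref{thm_other} applies. This recovers the fact, proved in \cite{BHY2}, that the reducedness conjecture fails in all of these types.
\end{remark}

\end{document}
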